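\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sa}{\,|\,}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title{Necessary and sufficient conditions for the invariance principle in genomic physical mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
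\maketitle

\begin{abstract}
In the Poisson model of physical mapping, we study the fluctuations of the length of genome that the anchored clones leave uncovered. We give a necessary and sufficient condition for the invariance principle, with no hypothesis on the intensities of the clones and of the anchors. When the mean depth of coverage is bounded, this is Lindeberg's condition on the lengths of the anchored clones. For homogeneous models, we determine all the possible limit laws, their domains of attraction, and the exact almost sure rates of Gaussian approximation.
\end{abstract}

\section*{Introduction}

A physical map of a genome is assembled from many fragments, the clones. In the anchoring method, a clone can be placed on the map when it contains one of a family of markers, the anchors. The part of the genome that no anchored clone covers is the ocean, and its length measures what the project has failed to map.

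Arratia et al.\ (1991) modelled the clones by random intervals of the real line and the anchors by random points. In their homogeneous model, the right ends of the clones and the anchors are independent Poisson processes of rates $\kappa$ and $\alpha$, and the lengths of the clones are independent copies of a random variable $L$. They computed the mean proportion $\varrho$ of ocean. Schbath (1997) and Schbath et al.\ (2000) computed such mean values in inhomogeneous models. Piau (2005) allowed all the ingredients to be inhomogeneous at once, and turned to the fluctuations of the length $O_G$ of the ocean in $[0,G]$. His main theorem is for the homogeneous model with $L$ square integrable. It states that $\Var(O_G)\sim\nu G$, and that $(O_{Gt}-\varrho Gt)/\sqrt{\nu G}$ converges to a Wiener process.

In this paper, we remove both hypotheses and find exactly when the invariance principle holds. Consider a sequence of models, indexed by an integer which we omit from the notations. Each one is given by the intensity measure $m$ of the clones, the intensity measure $a$ of the anchors, and a window $I=[0,G]$; see section~\ref{s.gm} for the definitions. We only assume that $\sigma^2:=\Var(O_G)$ is not zero. Let $O$ denote the ocean, and
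\begin{gather*}
r(z):=\P(z\in O),\qquad K(z,u):=\P(z\in O,\,u\in O)-r(z)\,r(u),\\
\pi(x):=\E(O_x),\qquad v(x):=\Var(O_x).
\end{gather*}
Since $v$ is nondecreasing, it can serve as a clock. Define $\Theta$ on $[0,1]$ by
$$
\Theta(v(x)/\sigma^2):=(O_x-\pi(x))/\sigma,\qquad x\in I.
$$
We say that \emph{the invariance principle holds} if $\Theta$ converges in distribution to a standard Wiener process $W$, for the uniform metric.

Let $U_z$ denote the union of the clones, anchored or not, which contain $z$, and let $R_z:=\sup(U_z\cup\{z\})$. For $u>z$ and $y\ge z$, let $r(u\sa z,y)$ denote the probability that $u$ is in the ocean once the clones containing $z$ and the anchors in $[z,y]$ are erased. The mean length of ocean that this erasure creates to the right of $z$ is
$$
\beta(z,y):=\int_z^G\bigl(r(u\sa z,y)-r(u)\bigr)\,\dd u.
$$

\begin{theorem}[General case]\label{t.g}
The invariance principle holds if and only if, for every positive $\eps$, the two quantities
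\begin{align*}
A(\eps)&:=\int_I\int_I K(z,u)\,\un\{|\pi(u)-\pi(z)|>\eps\sigma\}\,\dd z\,\dd u,\\
B(\eps)&:=\int_I\E\bigl(\un\{z\in O\}\,(\beta(z,R_z)-\eps\sigma)_+\bigr)\,\dd z
\end{align*}
are $o(\sigma^2)$.
\end{theorem}

Both quantities are finite dimensional integrals built from $m$ and $a$. The condition on $A$ forbids large losses of ocean, the condition on $B$ forbids large gains, and neither implies the other. They take a familiar form in the situation of practical interest. Introduce the maximal mean depth of coverage and the truncated second moment of the anchored clones,
$$
M:=\sup_{z\in I}m\{c\,;\,z\in c\},\qquad
\Lambda(t):=\int_{|c\cap I|>t}|c\cap I|^2\,(1-\ee^{-a(c)})\,m(\dd c).
$$

\begin{corollary}[Lindeberg's condition]\label{c.l}
\textbf{\em (1)} If $\Lambda(\eps\sigma)=o(\sigma^2)$ for every positive $\eps$, the invariance principle holds.

\textbf{\em (2)} If $M$ stays bounded, this condition is also necessary. Furthermore, $\ee^{-2M}\Lambda(0)\le\sigma^2\le9\Lambda(0)$.
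\end{corollary}

In the homogeneous case, we allow every normalization and every limit. The only nondegenerate range is $0<\E(L)<\infty$, since $\varrho=0$ when $\E(L)=\infty$. Let
$$
V(x):=\E(L^2;\,L\le x),\quad
\nu:=2\int_0^\infty K(0,z)\,\dd z,\quad
\lambda:=2\int_0^\infty z\,K(0,z)\,\dd z.
$$

\begin{theorem}[Homogeneous case]\label{t.h}
Fix $\kappa$, $\alpha$ and $L$, with $0<\E(L)<\infty$, and let $G\to\infty$.

\textbf{\em (1)} The ratio $\Var(O_G)/G$ increases to $\nu>0$, which is finite if and only if $\E(L^2)$ is. In this case $\nu G-\Var(O_G)$ increases to $\lambda$, which is finite if and only if $\E(L^3)$ is.

\textbf{\em (2)} Some centering and scaling make $O_G$ asymptotically standard Gaussian if and only if $V$ is slowly varying at infinity. Then $(O_{Gt}-\varrho Gt)/b$ converges in distribution to $W$, for the uniform metric on $[0,1]$. Here $b=\sqrt{\nu G}$ if $\E(L^2)$ is finite, and otherwise $b\to\infty$ is such that $b^2\sim\kappa\varrho^2GV(b)$.

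\textbf{\em (3)} Some centering and scaling give to $O_G$ a nondegenerate, non-Gaussian limit law if and only if $\P(L>x)$ is regularly varying of index $-\gamma$, with $1\le\gamma<2$. Then, choose $b$ such that $\kappa G\,\P(L>b)\to1$, and let $\varrho_b$ denote the value of $\varrho$ when the clones longer than $b$ are erased. The process $(O_{Gt}-\varrho_bGt)/b$ converges in distribution to $-\varrho\,\Xi$ for Skorokhod's $M_1$ topology on $[0,1]$, where $\Xi$ is the stable L\'evy process such that
$$
\log\E(\ee^{\ii\theta\Xi(1)})=\int_0^\infty(\ee^{\ii\theta x}-1-\ii\theta x\un\{x\le1\})\,\gamma x^{-\gamma-1}\,\dd x.
$$

\textbf{\em (4)} Assume that $\E(L^2)$ is finite and let $p>2$. There exists a coupling such that $O_x-\varrho x-\sqrt\nu\,W(x)$ is almost surely $o(x^{1/p})$ as $x\to\infty$ if and only if $\E(L^p)$ is finite. The rate $O(\log x)$ can be achieved if and only if $L$ has a finite exponential moment. The rate $o(\log x)$ is never achieved.
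\end{theorem}

Part (1) corrects theorem 1(2) in the arXiv version of Piau (2005), where $\lambda$ is said to be finite for every square integrable $L$; see remark~\ref{r.c}. For inhomogeneous models, we treat only the normalization by $\sigma$ and we give no rates.

We know of no other limit theorems for the length of the ocean. The closest results concern the stationary Boolean model, in which every clone counts as anchored. For it, the central limit theorem with square integrable lengths is classical, see Hall (1988). Stable limits of index $1<\gamma<2$ follow from Roueff et al.\ (2012) on the line, and from Surgailis (2024) and Bierm\'e et al.\ (2025) in any dimension. These are sufficient conditions. Our section~\ref{ss.lin} rests on the same principle as the last two papers, that the term linear in the Poisson process dominates.

Piau (2005), who credits J.~Michel, observed that the ocean is positively associated. This allows us to use the block method of Newman (1980) and Newman and Wright (1981). For general associated sequences, Birkel (1988) characterizes the invariance principle by the covariances and the uniform integrability of the partial sums. The point of theorem~\ref{t.g} is to reach a condition on the intensities. To this end we build a size-bias coupling, in the sense of Goldstein and Rinott (1996), in which ocean can be gained at a distance only across a fully covered interval. We use it with a test function that appears in Goldstein's (2009) proof of the Lindeberg--Feller theorem. Part (4) of theorem~\ref{t.h} relies on results of Bashtova and Shashkin (2020a, 2020b).

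Section~\ref{s.gm} describes the model and the coupling, and section~\ref{s.sm} estimates the covariances. Section~\ref{s.g} proves theorem~\ref{t.g} and its corollary. Section~\ref{s.h} completes the proof of theorem~\ref{t.h}.

\section{Global model}\label{s.gm}

\subsection{Clones, anchors and ocean}

A clone is a compact interval $c$, of length $|c|$. The clones form a Poisson process $\cC$ of intensity $m$, whose right ends have a locally finite intensity. The anchors form an independent Poisson process $\cA$ on $\R$, of locally finite intensity $a$. As in Piau (2005), we view the pair as one global Poisson process. The ocean $O$ is the set of points that lie in no clone meeting $\cA$. Thus,
$$
z\in O\iff\cA\cap U_z=\emptyset,\qquad r(z)=\E(\ee^{-a(U_z)}).
$$
For a Borel set $D$, let $O(D)$ denote the Lebesgue measure of $O\cap D$, and $X(D):=O(D)-\E(O(D))$. We write $O_x:=O([0,x])$. The covariance of $O(D)$ and $O(D')$ is the integral of $K$ over $D\times D'$. The letter $N$ denotes a standard Gaussian random variable.

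\subsection{Positive dependence}

The ocean is a nonincreasing function of the global process. By the Harris--FKG inequality (Last and Penrose 2017, theorem 20.4), $K\ge0$ and the random variables $O(D)$ are associated. In particular,
$$
v(x')-v(x)\ge\Var(O([x,x']))\quad\text{for }x\le x'.
$$
Hence $O_x-\pi(x)$ is almost surely constant wherever $v$ is, and $\Theta$ is a well defined continuous process.

We use three inequalities from Newman (1980) and Newman and Wright (1981). Let $Y_1,\ldots,Y_k$ be centered, square integrable and associated, with partial sums $S_j$, and let $s^2:=\Var(S_k)$. Then, for real $\theta_j$ and positive $t$,
\begin{gather}
\Bigl|\E\bigl(\ee^{\ii\sum_j\theta_jY_j}\bigr)-\prod_j\E(\ee^{\ii\theta_jY_j})\Bigr|\le\sum_{j<l}|\theta_j\theta_l|\,\Cov(Y_j,Y_l),\label{e.n}\\
\E(\max_jS_j^2)\le2s^2,\qquad
\P(\max_j|S_j|\ge t)\le2\,\P(|S_k|\ge t-\sqrt2\,s).\label{e.nw}
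\end{gather}
By continuity, \eqref{e.nw} applies to $x\mapsto X([x_0,x])$ on any bounded interval.

\subsection{Conditioning on a point of the ocean}

Let $\cF_z$ be generated by the clones whose left end is at most $z$, and by the anchors in $(-\infty,R_z]$.

\begin{lemma}\label{l.m}
For $y\le z$, $R_y$ and $\{y\in O\}$ are $\cF_z$-measurable. For $u>z$, on the event $\{z\in O\}$, $\P(u\in O\sa\cF_z)=r(u\sa z,R_z)$. Hence,
\begin{equation}\label{e.k}
K(z,u)=\E\bigl(\un\{z\in O\}\,(r(u\sa z,R_z)-r(u))\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The point $R_z$ is the supremum of $z$ and of the right ends of the clones whose left end is at most $z$. Thus $R_y\le R_z$, which gives the first assertion. Since $R_z$ depends only on these clones, conditionally on $\cF_z$ the clones included in $(z,\infty)$ and the anchors in $(R_z,\infty)$ are independent Poisson processes with their original intensities. On $\{z\in O\}$, the clones containing $z$ are not anchored and $(z,R_z]$ contains no anchor.
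\end{proof}

Fix $z$ such that $r(z)>0$, and split $\cC$ into the set $\cC_z$ of clones containing $z$ and the set $\cC'_z$ of the others. Let $\hat U$ be distributed like $U_z$ conditionally on $z\in O$, and let $\hat R:=\sup(\hat U\cup\{z\})$. The joint law of $(\hat U,\cC_z)$ is left free, but this pair is independent of $(\cC'_z,\cA)$. Let $O^z$ denote the ocean of the configuration $(\cC'_z,\cA\setminus\hat U)$, and $\Delta^z(D):=O^z(D)-O(D)$.

\begin{lemma}\label{l.c}
\textbf{\em (1)} The set $O^z$ contains $O$, and is distributed like $O$ conditionally on $z\in O$. In particular, $r(z)\,\E(\Delta^z(D))=\int_DK(z,u)\,\dd u$.

\textbf{\em (2)} If $\hat U$ is independent of $\cC_z$, then $\E(\Delta^z([z,G])\sa\hat U)=\beta(z,\hat R)$.

\textbf{\em (3)} One can choose the law of $(\hat U,\cC_z)$ in such a way that, almost surely, $O\cap[z,u]$ is empty for every $u>z$ in $O^z\setminus O$.
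\end{lemma}

\begin{proof}
Given $\cC_z$, conditioning on $z\in O$ erases the anchors in $U_z$ and leaves the other anchors and $\cC'_z$ unchanged. The clones of $\cC_z$ are then unanchored and may be erased too. This proves (1), and (2) follows from the definition of $\beta$.

The law of $\hat U$ is the law of $U_z$ weighted by $\ee^{-a(U_z)}/r(z)$. The weight is nonincreasing in $\cC_z$ and $R_z$ is nondecreasing. By the Harris--FKG inequality, $\hat R$ is stochastically smaller than $R_z$, so we can arrange that $\hat R\le R_z$.

Let $u>z$ belong to $O^z\setminus O$. Some clone $c$ contains $u$ and an anchor $x$. If $c$ contains $z$, it covers $[z,u]$ and we are done. Otherwise $c$ is in $\cC'_z$ and lies to the right of $z$. Since $u$ is in $O^z$, the anchor $x$ was erased, hence $z<x\le\hat R\le R_z$. The supremum $R_z$ is attained or infinite, so some clone $c'$ contains $[z,x]$. Both $c$ and $c'$ are anchored by $x$, and their union contains $[z,u]$.
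\end{proof}

\section{Second moments}\label{s.sm}

Conditionally on $\cA$, the anchored clones form a Poisson process, whose intensity $m_\cA$ is the restriction of $m$ to the clones meeting $\cA$. Note that $\E(m_\cA)=\tilde m$, where $\tilde m(\dd c):=(1-\ee^{-a(c)})\,m(\dd c)$. We write
$$
r_\cA(z):=\P(z\in O\sa\cA)=\ee^{-m_\cA\{c\,;\,z\in c\}},\qquad
q_\cA(z,u):=m_\cA\{c\,;\,z\in c,\,u\in c\}.
$$
When $M$ is finite, for $z$ and $u$ in $I$,
\begin{equation}\label{e.two}
\P(z\in O,\,u\in O\sa\cA)=r_\cA(z)\,r_\cA(u)\,\ee^{q_\cA(z,u)}.
\end{equation}

\subsection{Bounds in the general case}

\begin{lemma}\label{l.b}
For every $t\ge0$,
$$
\ee^{-2M}\int(|c\cap I|-t)_+^2\,\tilde m(\dd c)\le\int_I\int_IK(z,u)\,\un\{|z-u|>t\}\,\dd z\,\dd u\le9\,\Lambda(t/2).
$$
\end{lemma}

\begin{proof}
Write $K=K_1+K_2$, where $K_1$ is the mean of the covariance conditionally on $\cA$ and $K_2(z,u):=\Cov(r_\cA(z),r_\cA(u))\ge0$. The conditional covariance is $\P(z\in O,u\in O\sa\cA)(1-\ee^{-q_\cA})$, which is at most $q_\cA$. By \eqref{e.two}, it is at least $\ee^{-2M}q_\cA$. The integral of $\E(q_\cA(z,u))$ over the pairs of $I^2$ such that $|z-u|>t$ equals $\int(|c\cap I|-t)_+^2\,\tilde m(\dd c)$. This proves the lower bound, and shows that $K_1$ contributes at most $\Lambda(t)$.

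To bound $K_2$, let $U'_u$ be defined from an independent copy $\cC'$ of $\cC$. Then
\begin{align*}
K_2(z,u)&=\E\bigl(\ee^{-a(U_z\cup U'_u)}\,(1-\ee^{-a(U_z\cap U'_u)})\bigr)\\
&\le\int a(\dd x)\,\P\bigl(x\in U_z\cap U'_u,\ \cA\cap(U_z\cup U'_u)=\emptyset\bigr).
\end{align*}
Let $\ell_x$ denote the supremum of $|c\cap I|$ over the unanchored clones of $\cC\cup\cC'$ which contain $x$. On the event above, $z$ and $u$ are both within distance $\ell_x$ of the point of $I$ nearest to $x$. Such pairs with $|z-u|>t$ fill an area at most $4\ell_x^2\,\un\{\ell_x>t/2\}$. Bounding the supremum by a sum, we see that $K_2$ contributes at most
$$
8\int_{|c\cap I|>t/2}|c\cap I|^2\,a(c)\,\ee^{-a(c)}\,m(\dd c)\le8\,\Lambda(t/2).\qedhere
$$
\end{proof}

In the homogeneous case, the integral of $|c\cap I|$ over the positions of a clone of length $\ell$ is $G\ell$. Hence,
\begin{equation}\label{e.lam}
\Lambda(t)\le\kappa\,G\,\E(L^2;\,L>t).
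\end{equation}

\subsection{Variance in the homogeneous case}

Here $M=\kappa\,\E(L)$. For $z\ge0$, let $n(z)$ denote the number of clones containing $z$, and let $q(z):=\kappa\,\E((L-z)_+)$ denote the mean number of clones containing $[0,z]$.

\begin{lemma}\label{l.h}
Let $w(z):=\un\{z\in O\}+\varrho\,n(z)$. For $z\ge0$,
\begin{align}
K(0,z)&=\varrho^2\,(\ee^{q(z)}-1)+O(\ee^{-\alpha z/2}),\label{e.h1}\\
\Cov(w(0),w(z))&=\varrho^2\,(\ee^{q(z)}-1-q(z))+O(\ee^{-\alpha z/2}),\label{e.h2}
\end{align}
where the implied constants depend only on an upper bound of $M$.
\end{lemma}

\begin{proof}
One has $q_\cA(0,z)\le q(z)\le M$, and $q_\cA(0,z)=q(z)$ if $[0,z]$ contains an anchor. By \eqref{e.two}, $\P(0\in O,z\in O)$ is within $\ee^M\ee^{-\alpha z}$ of $\ee^{q(z)}\,\E(r_\cA(0)\,r_\cA(z))$.

Next, $r_\cA(0)$ depends only on the anchors nearest to $0$ on each side. Except with probability $\ee^{-\alpha z/2}$, it is unchanged if one erases the anchors to the right of $z/2$. Symmetrically, $r_\cA(z)$ is unchanged, with the same probability, if one erases the anchors to the left of $z/2$. The two modified random variables are independent, hence $|\E(r_\cA(0)\,r_\cA(z))-\varrho^2|\le4\ee^{-\alpha z/2}$. This proves \eqref{e.h1}.

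Finally, $\Cov(n(0),n(z))=q(z)$ and, by the Mecke formula,
$$
\Cov(\un\{0\in O\},n(z))=-\int_{c\supset[0,z]}\P(0\in O,\ c\cap\cA\ne\emptyset)\,m(\dd c),
$$
which is within $M\ee^{-\alpha z}$ of $-\varrho\,q(z)$. The same holds with $0$ and $z$ exchanged, and \eqref{e.h2} follows.
\end{proof}

\begin{proof}[Proof of part (1) of theorem~\ref{t.h}]
By stationarity,
$$
\frac{v(G)}G=2\int_0^\infty(1-z/G)_+\,K(0,z)\,\dd z.
$$
When $\nu$ is finite, this gives $\nu G-v(G)=2\int_0^\infty\min(z,G)\,K(0,z)\,\dd z$. Both limits follow by monotone convergence, and $\nu>0$ by lemma~\ref{l.b}. The finiteness criteria follow from \eqref{e.h1}, since $q\le\ee^q-1\le\ee^Mq$ and
$$
\int_0^\infty q(z)\,\dd z=\tfrac12\kappa\,\E(L^2),\qquad\int_0^\infty z\,q(z)\,\dd z=\tfrac16\kappa\,\E(L^3).\qedhere
$$
\end{proof}

\begin{remark}\label{r.c}
In section 3.1 of the arXiv version of Piau (2005), the terms $r_1$ and $r_2$ count twice the clones which contain both $z$ and $z'$. By \eqref{e.two}, these terms should be divided by $J(z,z')$, in the notation used there. After this change, $\nu$ and $\lambda$ are still explicit integrals, but $K(0,z)$ need not decay exponentially.
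\end{remark}

\section{Functional invariance in the general case}\label{s.g}

\subsection{Sufficiency}

Assume that $A(\eps)$ and $B(\eps)$ are $o(\sigma^2)$ for every $\eps$. By a partition, we mean a finite partition of $I$ into intervals, called blocks. A sequence of partitions is \emph{fine} if $\max_D\E(O(D))=o(\sigma)$. Let $\Gamma$ denote the sum of $\Cov(O(D),O(D'))$ over the ordered pairs of distinct blocks.

\begin{lemma}\label{l.p}
There exist fine partitions such that $\Gamma=o(\sigma^2)$.
\end{lemma}

\begin{proof}
For $\delta>0$ and $s$ in $[0,\delta\sigma)$, take as blocks the nonempty level sets of $z\mapsto\lfloor(\pi(z)-s)/(\delta\sigma)\rfloor$. Each satisfies $\E(O(D))\le\delta\sigma$. If $s$ is uniform, $z$ and $u$ fall in distinct blocks with probability $\min(1,|\pi(u)-\pi(z)|/(\delta\sigma))$. Hence some $s$ gives $\Gamma\le\delta\sigma^2+A(\delta^2)$. Now let $\delta\to0$ slowly enough.
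\end{proof}

\begin{lemma}\label{l.l}
For all fine partitions and every positive $\eps$,
$$
\sum_D\E\bigl(X(D)^2;\,|X(D)|>2\eps\sigma\bigr)=o(\sigma^2).
$$
\end{lemma}

\begin{proof}
We adapt the argument of Khas'minskii's lemma on additive functionals. Fix $0<\eta\le\eps/2$. Eventually, every block satisfies $\E(O(D))\le\eta\sigma$. Write $\beta_z:=\beta(z,R_z)$. Since $r(u\sa z,y)\ge r(u)$, lemma~\ref{l.m} shows that, on $\{z\in O\}$,
\begin{equation}\label{e.pot}
\E\bigl(O(D\cap(z,\infty))\sa\cF_z\bigr)\le\eta\sigma+\beta_z.
\end{equation}
Split $O(D)=Y+Y'$, where $Y$ is the measure of the points $z$ of $O\cap D$ such that $\beta_z\le2\eta\sigma$. Let $Y_z$ and $Y'_z$ denote the parts of $Y$ and $Y'$ that lie to the left of $z$. They are $\cF_z$-measurable, and
$$
Y'^2=2\int_D(Y'-Y'_z)\,\dd Y'_z,\qquad
(Y-\eps\sigma)_+^2=2\int_D\un\{Y_z>\eps\sigma\}\,(Y-Y_z)\,\dd Y_z.
$$
We apply \eqref{e.pot} inside both integrals. In the first one, $\eta\sigma+\beta_z\le3(\beta_z-\eta\sigma)$, hence the sum of $\E(Y'^2)$ over the blocks is at most $6B(\eta)$. In the second one, $\eta\sigma+\beta_z\le3\eta\sigma$, hence
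$$
\E((Y-\eps\sigma)_+^2)\le6\eta\sigma\,\E((Y-\eps\sigma)_+)\le3(\eta/\eps)\,\Var(O(D)).
$$
The last step uses $(Y-\eps\sigma)_+\le(X(D)-\eps\sigma/2)_+\le X(D)^2/(2\eps\sigma)$. Since the variances of the blocks add up to at most $\sigma^2$,
$$
\sum_D\E\bigl((O(D)-\eps\sigma)_+^2\bigr)\le6(\eta/\eps)\,\sigma^2+12\,B(\eta).
$$
As $\eta$ is arbitrary, the left hand side is $o(\sigma^2)$. Finally $X(D)\ge-\eta\sigma$, so $|X(D)|>2\eps\sigma$ implies $0<X(D)\le O(D)\le2(O(D)-\eps\sigma)$.
\end{proof}

Fix $0=t_0<\cdots<t_k=1$, and points $x_j$ such that $v(x_j)=t_j\sigma^2$, $x_0=0$ and $x_k=G$. Take the partitions of lemma~\ref{l.p}. By lemma~\ref{l.l}, the largest variance of a block is $o(\sigma^2)$. Therefore, cutting the blocks at the points $x_j$ yields fine partitions for which $\Gamma$ is still $o(\sigma^2)$.

The variances of the blocks of $[0,x_j]$ then add up to $t_j\sigma^2+o(\sigma^2)$. By \eqref{e.n}, the limit law of $(\Theta(t_j))_j$ is the same as if the $X(D)$ were independent. By lemma~\ref{l.l} and Lindeberg's theorem, this is the law of $(W(t_j))_j$.

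The variance of $\Theta(t+h)-\Theta(t)$ is at most $h$. Hence \eqref{e.nw} gives
$$
\limsup\P\Bigl(\sup_{t\le t'\le t+h}|\Theta(t')-\Theta(t)|\ge\eps\Bigr)\le2\,\P\bigl(|N|\ge\eps/\sqrt h-\sqrt2\bigr).
$$
The right hand side is $o(h)$ when $h\to0$. This proves the tightness, and the invariance principle.

\subsection{Necessity}

Assume that the invariance principle holds. Since $\E(\Theta(t)^2)=t=\E(W(t)^2)$, the sequence $\Theta(t)^2$ is uniformly integrable for each $t$. Fix $\eta>0$ and an integer $k$, and cut $I$ into intervals $J_1,\ldots,J_k$ on each of which $v$ increases by $\sigma^2/k$. Then $\Var(O(J_j))/\sigma^2\to1/k$. Hence this partition satisfies $\Gamma=o(\sigma^2)$, and
$$
\sigma^{-2}\sum_j\E\bigl(X(J_j)^2;\,|X(J_j)|>\eta\sigma\bigr)\to\omega:=\E\bigl(N^2;\,|N|>\eta\sqrt k\bigr).
$$
Let $f(x):=\mathrm{sgn}(x)\,(|x|-\eta\sigma)_+$. For $z$ in $J_j$ such that $r(z)>0$, let
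$$
g(z):=\E\bigl(f(X(J_j))\sa z\in O\bigr)-\E\bigl(f(X(J_j))\bigr).
$$
The points where $r(z)=0$ contribute nothing in what follows. The integral of $r\,g$ over $J_j$ is $\E(X(J_j)\,f(X(J_j)))$, hence
\begin{equation}\label{e.g1}
\int_Ir(z)\,g(z)\,\dd z\le(\omega+o(1))\,\sigma^2.
\end{equation}
For $d\ge0$, $f(x+d)-f(x)\ge(d-2\eta\sigma)_+$. Thus, for every choice of the coupling in lemma~\ref{l.c},
\begin{equation}\label{e.g2}
\E\bigl((\Delta^z(J_j)-2\eta\sigma)_+\bigr)\le g(z),\qquad z\in J_j.
\end{equation}

\paragraph{The condition on $B$.}
Use the coupling of lemma~\ref{l.c}(2). By Jensen's inequality and \eqref{e.g2},
$$
\E\bigl((\beta(z,\hat R)-2\eta\sigma)_+\bigr)\le g(z)+\E(\Delta^z(I\setminus J_j)),\qquad z\in J_j.
$$
Multiplying by $r(z)$ and integrating, we get $B(2\eta)\le(\omega+o(1))\,\sigma^2+\Gamma$. Since $\omega\to0$ when $k\to\infty$, $B(2\eta)=o(\sigma^2)$.

\paragraph{The condition on $A$.}
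Use the coupling of lemma~\ref{l.c}(3). Fix $\eps>0$ and, for $z$ in $J_j$, let
$$
H_z:=\{u\in J_j\,;\,\pi(u)>\pi(z)+\eps\sigma\},\quad
E_z:=\{u\in[z,G]\,;\,\pi(u)\le\pi(z)+\eps\sigma\}.
$$
If $\Delta^z(H_z)>0$, lemma~\ref{l.c}(3) shows that $O(E_z)=0$. Therefore,
$$
\Delta^z(H_z)\le(\Delta^z(J_j)-2\eta\sigma)_++2\eta\sigma\,\un\{O(E_z)=0\}.
$$
If $H_z$ is not empty, $\E(O(E_z))=\eps\sigma$. By \eqref{e.g2} and Chebyshev's inequality,
\begin{equation}\label{e.far}
\int_{H_z}K(z,u)\,\dd u\le r(z)\,g(z)+\frac{2\eta}{\eps^2\sigma}\,r(z)\,\Var(O(E_z)),
\end{equation}
and this is trivially true if $H_z$ is empty.

A given point $u$ belongs to $E_z$ only if $\pi(z)$ is in $[\pi(u)-\eps\sigma,\pi(u)]$. These points $z$ have measure at most $\eps\sigma$ for $r(z)\,\dd z=\dd\pi(z)$. Writing the variance as an integral of $K\ge0$, we get
$$
\int_Ir(z)\,\Var(O(E_z))\,\dd z\le\eps\sigma\cdot\sigma^2.
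$$
Now $A(\eps)$ is at most $\Gamma$ plus twice the integral over $z$ of the left hand side of \eqref{e.far}. By \eqref{e.g1},
$$
\limsup A(\eps)/\sigma^2\le2\omega+4\eta/\eps.
$$
Letting $k\to\infty$, then $\eta\to0$, ends the proof of theorem~\ref{t.g}.\qed

\subsection{Lindeberg's condition}

\begin{proof}[Proof of corollary~\ref{c.l}]
Let $C(\eps)$ denote the integral of $K(z,u)$ over the pairs of $I^2$ such that $|z-u|>\eps\sigma$. Since $r\le1$, $A(\eps)\le C(\eps)$. The points $u\le z+\eps\sigma$ contribute at most $\eps\sigma$ to $\beta(z,y)$, hence \eqref{e.k} gives $B(\eps)\le C(\eps)$. By lemma~\ref{l.b}, $C(\eps)\le9\Lambda(\eps\sigma/2)$, and (1) follows.

Conversely, $r\ge\ee^{-M}$ on $I$, hence $C(\eps)\le A(\ee^{-M}\eps)$. By lemma~\ref{l.b}, $\Lambda(2\eps\sigma)\le4\ee^{2M}C(\eps)$. This proves the necessity. The bounds of $\sigma^2$ are lemma~\ref{l.b} for $t=0$.
\end{proof}

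\begin{remark}
Piau (2005, section 4.3) bounds the variance for a class of inhomogeneous models. In this class, the densities of the right ends and of the anchors lie between positive constants, and the lengths lie stochastically between a nonzero $L_-$ and an integrable $L_+$. Then $M$ is bounded, $\Lambda(0)$ grows at least linearly in $G$, and \eqref{e.lam} holds with $L_+$ and the upper bound of the density of the right ends. Thus the invariance principle holds in this class when $L_+$ is square integrable.
\end{remark}

\begin{remark}
Let $m$ give a mass $\mu$ to each cell $[j,j+1]$, and let $a$ give the mass $\mu$ to the midpoint of each cell. The open cells are in the ocean independently, with probability $p:=1-(1-\ee^{-\mu})^2$. Let $G\to\infty$ along the integers.
\begin{enumerate}
\item If $Gp\to1$, then $\sigma\to1$, the limit is Poisson, and $A(\eps)=0$ eventually.
\item If $G(1-p)\to1$, then $\sigma\to1$, the limit is a reflected Poisson law, and $B(\eps)=0$ eventually since $\beta(z,R_z)\le1-p$ almost everywhere.
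\item Let $p=1/2$, and add to the window one last cell, of length $\sqrt G$, with $\mu=G$. The invariance principle holds and Lindeberg's condition fails.
\end{enumerate}
Hence both conditions are needed in theorem~\ref{t.g}, and the bound on $M$ cannot be omitted from corollary~\ref{c.l}(2).
\end{remark}

\section{Functional invariance in the homogeneous case}\label{s.h}

Erasing the clones longer than $b$ yields another homogeneous model, whose characteristics we write $O^b$, $\varrho_b$, $M_b$, $q_b$, and so on. Note that $0\le\varrho_b-\varrho\le\kappa\,\E(L;L>b)$. The function $q_b$ vanishes beyond $b$, and its integral is $\kappa V(b)/2$. Since $q_b\le q$ and $q(z)\to0$ at infinity,
\begin{equation}\label{e.q}
\int_0^\infty\bigl(q_b(z)^2+\ee^{-\alpha z/2}\bigr)\,\dd z=o(V(b))\quad\text{when }b\to\infty,\text{ if }\E(L^2)=\infty.
\end{equation}

\subsection{Wiener limits}\label{ss.w}

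We prove the convergence in part (2) of theorem~\ref{t.h}. If $\E(L^2)$ is finite, then $\sigma^2\sim\nu G$, and Lindeberg's condition holds by \eqref{e.lam}. Furthermore $v(Gt)/v(G)\to t$, uniformly on $[0,1]$ by monotonicity. Hence the time change in $\Theta$ can be removed.

Assume now that $V$ is slowly varying and unbounded. Then $x\,\E(L;L>x)=o(V(x))$, see Feller (1971, section VIII.9). Since $b^2$ is of order $GV(b)$, a diagonal argument provides $\ell=o(b)$ such that
$$
V(\ell)\sim V(b),\qquad G\,\E(L;\,L>\ell)=o(b).
$$
The supremum of $|O^\ell_x-O_x|$ over $I$ has mean $(\varrho_\ell-\varrho)G=o(b)$, so it is enough to treat $O^\ell$ centered at its mean. Since $L$ is integrable, $V(b)=o(b)$, hence $b=o(G)$. By \eqref{e.h1} and \eqref{e.q}, for $0<t\le1$,
$$
\Var(O^\ell_{Gt})\sim\kappa\varrho^2\,Gt\,V(\ell)\sim t\,b^2.
$$
No clone is longer than $\ell=o(b)$, so corollary~\ref{c.l} applies to this sequence of truncated models. The time change is removed as before.

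\subsection{Linearization}\label{ss.lin}

Let $Q(b):=\E(\min(1,L^2/b^2))$, and let $T_x:=\int_0^xn(z)\,\dd z$ denote the total length of the clones within $[0,x]$.

\begin{proposition}\label{p.lin}
Assume that $\E(L^2)=\infty$. Let $G\to\infty$ along a sequence, and let $b$ be such that $GQ(b)$ stays bounded. Then $\sqrt G=o(b)$ and
$$
\frac1b\,\sup_{x\in I}\bigl|O_x-\varrho_bx+\varrho_b\,(T_x-M_bx)\bigr|\to0\quad\text{in probability.}
$$
\end{proposition}

\begin{proof}
The hypothesis means that $G\,\P(L>b)=O(1)$ and $GV(b)=O(b^2)$. In particular $b\to\infty$, $V(b)\to\infty$ and $G=o(b^2)$.

We first treat the clones of length at most $b$. Let
$$
\Phi_x:=O^b_x-\varrho_bx+\varrho_b\,(T^b_x-M_bx).
$$
By \eqref{e.h2} and \eqref{e.q}, the increment of $\Phi$ over an interval of length $h$ has variance at most $h\cdot o(V(b))$, uniformly in $h$. These increments are centered, and they are jointly independent over intervals more than $2b$ apart.

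Fix $\eta>0$ and cut $I$ by a grid of mesh $\eta b$. The increments of $\Phi$ along the grid fall into at most $2/\eta+3$ classes of independent random variables. By Kolmogorov's inequality in each class, the maximum of $|\Phi|/b$ over the grid, including the point $G$, tends to zero in probability. Since $\Phi_x+(1+M)x$ is nondecreasing, the supremum over $I$ exceeds this maximum by at most $(1+M)\eta$. Hence $\sup_I|\Phi|/b\to0$ in probability.

Now consider the long clones, those longer than $b$, which meet $I$. With probability tending to one, they are included in $I$, pairwise disjoint and anchored. Indeed, the probabilities that these three properties fail are at most, respectively,
$$
2\kappa\,\E(L;L>b),\qquad\kappa G\,\P(L>b)\,\kappa\,\E(L;L>b),\qquad\kappa G\,\P(L>b)\,\ee^{-\alpha b}.
$$
When the three properties hold, the expression in the proposition equals
$$
\Phi_x-\sum_{c\text{ long}}\bigl(O^b(c\cap[0,x])-\varrho_b\,|c\cap[0,x]|\bigr).
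$$
The number of terms is bounded in probability. The largest $|c|/G$ tends to zero in probability, because $G\,\P(L>\eta G)\to0$ for every $\eta>0$. The set $O^b$ is independent of the long clones. Given these clones, \eqref{e.nw}, lemma~\ref{l.b} and \eqref{e.lam} show that the supremum over $x$ of the term indexed by $c$ has second moment at most $18\kappa\,|c|\,V(b)=(|c|/G)\,O(b^2)$. This concludes the proof.
\end{proof}

Let $S_x$ denote the sum of the lengths of the clones whose right end is in $(0,x]$. This is a compound Poisson process, and
\begin{equation}\label{e.ts}
T_x-S_x=Z_x-Z_0,\qquad Z_x:=\sum_{[y,y']\in\cC}(x-y)\,\un\{y\le x<y'\}.
\end{equation}
The process $Z$ is stationary and finite, hence the family $(T_G-S_G)_G$ is tight.

\subsection{Domains of attraction}

We first prove the ``only if'' statements in parts (2) and (3) of theorem~\ref{t.h}. Assume that $(O_G-d)/b$ has a nondegenerate limit law, for some $d$ and $b$ depending on $G$. If $\E(L^2)$ is finite, $V$ is slowly varying and the limit is Gaussian, by section~\ref{ss.w} and the convergence of types. Assume then that $\E(L^2)=\infty$.

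We claim that $GQ(b)$ is bounded. Otherwise it tends to infinity along a subsequence. Choose $b'>b$ such that $GQ(b')=1$. Since $x^2Q(x)$ is nondecreasing, $b'/b\to\infty$, hence $(O_G-d)/b'\to0$ in probability. By proposition~\ref{p.lin} for $b'$ and by \eqref{e.ts}, $S_G/b'$ minus suitable constants tends to zero in probability. Thus
$$
|\E(\ee^{\ii\theta S_G/b'})|=\exp\bigl(-\kappa G\,\E(1-\cos(\theta L/b'))\bigr)\to1,
$$
uniformly over $\theta$ in $[0,1]$. But the mean of $1-\cos(\theta x)$ over this interval is at least a positive constant times $\min(1,x^2)$. Hence $GQ(b')\to0$, a contradiction.

Proposition~\ref{p.lin} now applies to $b$. It shows that $-\varrho S_G/b$, suitably centered, has the same limit law as $(O_G-d)/b$. The sum $S_G$ differs from a sum of $\lfloor\kappa G\rfloor$ independent copies of $L$ by a term of mean absolute value $O(\sqrt G)=o(b)$. Hence $L$ belongs to a domain of attraction. By the classical theorem (Feller 1971, section XVII.5), either the limit is Gaussian and $V$ is slowly varying, or it is not Gaussian and $\P(L>x)$ is regularly varying of index $-\gamma$ with $0<\gamma<2$. In the latter case $\gamma\ge1$, because $L$ is integrable.

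It remains to prove the convergence in part (3). With $b$ as in the statement, $b=o(G)$ and, by Karamata's theorem,
$$
\kappa G\,V(\delta b)/b^2\to\gamma\,\delta^{2-\gamma}/(2-\gamma)\quad\text{for every }\delta>0.
$$
In particular $GQ(b)$ is bounded. The uniform metric dominates the $M_1$ metric, so by proposition~\ref{p.lin} it is enough to show that $(T_{Gt}-M_bGt)/b$ converges to $\Xi$.

Fix $0<\delta<1$, and let primes refer to the clones of length at most $\delta b$. Since $0\le Z'_x\le S'_{x+\delta b}-S'_x$, \eqref{e.ts} yields
$$
\sup_{x\le G}|T'_x-M_{\delta b}x|\le M\delta b+3\sup_{x\le G+\delta b}|S'_x-M_{\delta b}x|.
$$
By Doob's inequality, the $L^2$ norm of the right hand side is eventually at most a constant times $\delta^{1-\gamma/2}b$.

For the other clones meeting $I$, the pairs (right end$/G$, length$/b$) converge to a Poisson process of intensity $\dd t\,\gamma x^{-\gamma-1}\dd x$ on $[0,1]\times(\delta,\infty)$. Each of these finitely many clones adds to $T_{Gt}/b$ an increasing ramp, of duration $|c|/G\to0$, which converges to a jump for the $M_1$ topology. Furthermore,
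$$
(M_b-M_{\delta b})\,G/b\to\int_\delta^1\gamma x^{-\gamma}\,\dd x.
$$
Hence this part converges to the process obtained from $\Xi$ by removing its compensated jumps of size at most $\delta$. Letting $\delta\to0$ proves part (3).\qed

\begin{remark}
The scale in part (2) need not be the standard deviation. If $\P(L>x)\sim x^{-2}$, then $b^2\sim\kappa\varrho^2G\log G$, whereas \eqref{e.h1} gives $\Var(O_G)\sim2b^2$.
\end{remark}

\subsection{Almost sure rates}

We use the following result of Bashtova and Shashkin (2020a, theorem 1; 2020b, theorem 1). Let $Y$ be a separable real process with $Y(0)=0$, cut by an increasing sequence of random times into cycles. Assume that the pairs (duration, path of the increments) of the cycles are i.i.d. If the duration and the largest absolute increment over a cycle have a finite moment of order $p>2$, there exist constants $\mu$ and $s$ and a coupling such that $Y(x)-\mu x-sW(x)=o(x^{1/p})$ almost surely. If they have a finite exponential moment, the error can be made $O(\log x)$.

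Discard the clones of length zero. The union of all the clones, anchored or not, is then the union of the busy periods of a stationary $M/G/\infty$ queue. Let $\tau_0<\tau_1<\cdots$ denote the ends of the busy periods in $(0,\infty)$. No clone crosses $\tau_j$, so the ocean in $(\tau_j,\tau_{j+1})$ depends only on the clones and the anchors in this interval. Hence $Y(x):=O([\tau_0,\tau_0+x])$ has i.i.d.\ cycles, and $|Y(x)-O_x|\le\tau_0$. The duration of a cycle bounds the increments of $Y$ over it, and is the sum of an exponential idle period and of a busy period $\zeta$.

The moments of $\zeta$ follow from a known random sum formula (Makowski 2001), which we rederive. A queue started empty is empty at time $x$ with probability
$$
P_0(x):=\exp\Bigl(-\kappa\int_0^x\P(L>t)\,\dd t\Bigr).
$$
Let $\psi(x):=\kappa\,\P(\zeta>x)$ and $\varphi:=-P_0'$. Decomposing at the beginning of the current busy period gives $1-P_0=P_0*\psi$. Taking Laplace transforms, one gets $\psi=\sum_{j\ge1}\varphi^{*j}$. Now $\varphi(x)\le\kappa\,\P(L>x)$, and the integral of $\varphi$ is $1-\ee^{-M}<1$. Therefore $\zeta$ has a finite moment of order $p$, or a finite exponential moment, whenever $L$ has. The quoted result applies, and part (2) identifies $\mu=\varrho$ and $s^2=\nu$. This proves the ``if'' statements of part (4).

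For the converses, let $h(y):=y^{1/p}$ if $\E(L^p)=\infty$. If $L$ has no finite exponential moment, let $h(y):=k\log y$, with any $k>1/\alpha$. In both cases,
$$
\int_1^\infty\P(L>h(y))\,\dd y=\infty,\qquad\int_1^\infty\ee^{-\alpha h(y)}\,\dd y<\infty.
$$
Hence, almost surely, there are arbitrarily large $y$ which are the left end of an anchored clone longer than $h(y)$. Over $[y,y+h(y)]$, the process $O_x-\varrho x$ then decreases by $\varrho\,h(y)$. On the other hand, almost surely for large $y$,
$$
|W(y+h(y))-W(y)|\le2\sqrt{h(y)\log y},
$$
see Cs\"org\H{o} and R\'ev\'esz (1979). In the first case, this excludes an error $o(x^{1/p})$. In the second case, the upper limit of the absolute error divided by $\log x$ is at least $\frac12\varrho k-\sqrt{\nu k}$ for every large integer $k$, so it is infinite.

Finally, fix $0<k<\nu$. By the second Borel--Cantelli lemma along disjoint intervals, there are almost surely arbitrarily large $y$ such that $W(y+k\log y)-W(y)\ge\sqrt k\,\log y$. Over such an interval, $O_x-\varrho x$ varies by at most $k\log y$. Since $\sqrt{\nu k}>k$, the error is not $o(\log x)$. This ends the proof of theorem~\ref{t.h}.\qed

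\end{document}
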